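\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,natbib}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb R}\def\E{\mathbb E}\def\P{\mathbb P}\def\B{\mathbb B}
\def\eps{\varepsilon}\def\TV{\mathrm{TV}}\def\Q{\mathcal Q}\def\A{\mathcal A}\def\V{\mathcal V}

\begin{document}
\title{Amplification of a uniform sample\\ from a convex body}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A sample of $n$ uniform points from an unknown convex body in $\R^d$ is to be turned into $n+m$ points which no test can tell from a genuine sample. We show that the logarithm of the required sample size is of order $\sqrt{d\log(dm)}+\log m$, up to a factor $\sqrt{\log d}$. In particular, one point can be added as soon as $n=\exp(d^{1/2+o(1)})$, although estimating the distribution requires $\exp(cd)$ observations. The new points are polynomial images of Gaussian vectors, and the matching lower bound rests on a Poisson process of half-spaces. Nothing beyond convexity is assumed. In fixed dimension, resampling inside the convex hull is shown to attain the optimal order $m=n^{(d+3)/(2d+2)}$.
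\end{abstract}

\section{Introduction}

How much must be known about a distribution in order to enlarge a sample from it? This question was formalised by \cite{AGSV} under the name of sample amplification. They treat discrete laws and Gaussian location models, and ask for tight bounds in other natural classes. A general theory is developed by \cite{AGHSV}, who cover exponential families, product models and uniform laws on boxes. In their main examples, the sample size needed to add one point is the square root of the size needed to learn the law. They also exhibit exceptions, among them a discrete model in which a known symbol of large mass can serve as the new point. For recent hardness results and applications we refer to \cite{BCM} and \cite{FKMT}. Uniform laws on convex bodies, a basic nonparametric model, have been studied from the side of estimation: \cite{GR} and \cite{Eldan} prove that neither the body nor its volume is determined by polynomially many points. To our knowledge, it has remained open whether such a sample can be amplified with fewer than exponentially many observations.

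We show that it can, and we determine the exponent of the sample size up to a logarithmic factor. The gap between amplification and learning turns out to be superpolynomial. Write $U_K$ for the uniform law on a convex body $K\subseteq\R^d$ and $|K|$ for its volume. We observe
\[
X_1,\dots,X_n\overset{i.i.d.}{\sim}U_K,\qquad K\text{ unknown}.
\]
An \emph{amplifier} is a Markov kernel $\mathsf A$ from $(\R^d)^n$ to $(\R^d)^{n+m}$. Its output is judged by an observer who knows $K$, but does not see the input. The minimax error and the sample complexity are
\begin{align*}
\Delta(n,m)&=\inf_{\mathsf A}\sup_K\|\mathsf A U_K^{n}-U_K^{n+m}\|_{\TV},\\
n^*(d,m,\eps)&=\min\{n\ge1:\Delta(n,m)\le\eps\}.
\end{align*}
Since observations can be passed on or discarded, $\Delta(n,m)$ is non-increasing in $n$ and non-decreasing in $m$. Our main result, Theorems~\ref{upper} and~\ref{lower} together, says that with $L=\log(dm/\eps)$ and universal constants $c,C,d_0>0$,
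\begin{equation}\label{main}
c\big(L+\sqrt{dL}\big)\le\log n^*(d,m,\eps)\le C\Big(L+\sqrt{dL\log(2+d/L)}\Big)
\end{equation}
for all $d\ge d_0$, $m\ge1$ and $0<\eps\le1/10$.

The obvious way to produce points of $K$ is to take them from the convex hull of the data. In high dimension this is useless, because the hull of $n$ points in a ball fills at most a fraction $n2^{-d}$ of it \citep{Elekes}. We therefore have to generate points far outside the hull which nevertheless lie in $K$. In Section~\ref{digression} we construct a list of polynomial generators such that every well-positioned body admits one whose output stays in the body and is well spread. Section~\ref{oracle} shows how to amplify when such a generator is known. In Section~\ref{unknown} the generator is selected from the data, which proves the upper bound in \eqref{main}. The selection is an exhaustive search, and we make no claim of computational efficiency.

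The lower bound is proved in Section~\ref{lowersec} with a prior under which the unobserved facets of $K$ form a Poisson process. The same prior shows that learning $U_K$ needs $e^{d/20}$ observations (Proposition~\ref{learning}). In Section~\ref{fixed} we fix the dimension and find the exact order of the largest possible $m$. Two auxiliary proofs are collected in the Appendix.

\section{Digression on Gaussian smoothing}\label{digression}

Throughout, $\|\cdot\|$ is the Euclidean norm, and $a\lesssim b$ means that $a\le Cb$ with a universal constant $C$. Let $G$ be a standard Gaussian vector in $\R^d$ and $\gamma$ its density. We write $\varphi$ and $\Phi$ for the one-dimensional density and distribution function, and $\bar\Phi=1-\Phi$. The Ornstein--Uhlenbeck semigroup is given by
\[
P_tf(g)=\E f\big(\rho g+\sqrt{1-\rho^2}\,G\big),\qquad \rho=e^{-t}.
\]
The Hermite polynomials $(H_\alpha)_{\alpha\in\mathbb N_0^d}$ form an orthonormal basis of $L^2(\gamma)$ and satisfy $P_tH_\alpha=e^{-t|\alpha|}H_\alpha$.

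We recall the triangular map of \cite{Rosenblatt} and \cite{Knothe}. Let $p_i(\cdot\,|\,x_1,\dots,x_{i-1})$ be the conditional density of the $i$-th coordinate under $U_K$. If $(x_1,\dots,x_{i-1})$ is interior to the corresponding projection of $K$, this density is carried by an open interval on which it is positive and continuous. Define $T_i(g)$ recursively as the $\Phi(g_i)$-quantile of $p_i(\cdot\,|\,T_1(g),\dots,T_{i-1}(g))$. Then $T=(T_1,\dots,T_d)$ is a Borel map from $\R^d$ to $K$. The component $T_i$ depends only on $g_1,\dots,g_i$, and it is increasing and differentiable in $g_i$, with
\begin{equation}\label{jac}
\tau_i(g):=\partial_iT_i(g)=\frac{\varphi(g_i)}{p_i(T_i(g)\,|\,T_1(g),\dots,T_{i-1}(g))},\qquad
\prod_{i=1}^d\tau_i(g)=|K|\gamma(g).
\end{equation}
The map $T$ may be very rough. Smoothing it costs little volume, as the following averaged form of Knothe's proof of the Brunn--Minkowski inequality shows.

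\begin{lemma}\label{smooth}
For $t>0$ the map $T^t=(P_tT_1,\dots,P_tT_d)$ takes its values in $K$, and $T^t(G)$ has a density bounded by $e^{2dt}/|K|$.
\end{lemma}

\begin{proof}
Each value of $T^t$ is an average of points of $K$, and hence lies in $K$. Since $T$ is bounded and triangular, $T^t$ is smooth and triangular. Fix $g$ and put $W=\rho g+\sqrt{1-\rho^2}\,G$. The difference quotients of $T_i$ in the $i$-th variable are non-negative, so Fatou's lemma gives
\[
\partial_iT_i^t(g)\ge\rho\,\E\tau_i(W)>0.
\]
Thus $T^t$ is injective. By H\"older's inequality, Jensen's inequality and \eqref{jac}, its Jacobian satisfies
\[
J(g)\ge\rho^d\prod_{i=1}^d\E\tau_i(W)\ge\rho^d\Big(\E\prod_{i=1}^d\tau_i(W)^{1/d}\Big)^d\ge\rho^d|K|\exp\big(\E\log\gamma(W)\big).
\]
We have $\E\|W\|^2=\rho^2\|g\|^2+(1-\rho^2)d$. The density of $T^t(G)$ at the point $T^t(g)$ is therefore
\[
\frac{\gamma(g)}{J(g)}\le\frac{e^{dt}}{|K|}\exp\Big(\frac{(1-\rho^2)(d-\|g\|^2)}2\Big)\le\frac{e^{2dt}}{|K|},
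\]
where we used $1-\rho^2\le2t$.
\end{proof}

Smoothed maps are close to polynomials of low degree. \cite{KOS} exploit this for indicators of convex sets under the Gaussian measure, and we apply it to the map $T$. For $R\ge1$, $\delta\in(0,1)$ and an integer $k\ge1$, set
\begin{equation}\label{param}
\xi=\frac{\delta}{4d^3},\qquad t=\frac{\log(R/\xi)}k,\qquad M=2e^{2dt},\qquad D=\binom{d+k}k.
\end{equation}

\begin{proposition}\label{net}
There is a family $\Q$ of at most $(1+2R\sqrt D/\xi)^{dD}$ probability densities with the following property. For every convex body $K$ with
\begin{equation}\label{position}
[0,1/d]^d\subseteq K\subseteq[-R,R]^d
\end{equation}
there is $q\in\Q$ such that $\int_K\min(q,M/|K|)\ge1-\delta$.
\end{proposition}

\begin{proof}
Consider all maps $S=(S_1,\dots,S_d)$ with $S_i=\sum_{|\alpha|\le k}s_{i\alpha}H_\alpha$ and coefficients in $(\xi/\sqrt D)\mathbb Z\cap[-R,R]$. Let $Z$ be uniform on $[0,1/d]^d$ and independent of $G$, and let $\eta=1/(2d)$. The family $\Q$ consists of the densities $q_S$ of the vectors $(1-\eta)S(G)+\eta Z$. Its size is as claimed.

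Let $K$ satisfy \eqref{position}, and let $q_0$ be the density of $(1-\eta)T^t(G)+\eta Z$. By convexity, $q_0$ is carried by $K$. Lemma~\ref{smooth} and $(1-\eta)^d\ge1/2$ give $q_0\le M/|K|$.

Since $|T_i|\le R$, the terms of degree above $k$ in the Hermite expansion of $T_i^t$ together have $L^2(\gamma)$-norm at most $Re^{-tk}=\xi$. Rounding the other $D$ coefficients towards zero onto the grid causes a further error of at most $\xi$. We obtain a map $S$ with $\E\|S(G)-T^t(G)\|_1\le2d\xi$. Translating the law of $\eta Z$ by a vector $z$ changes it by at most $(d/\eta)\|z\|_1$ in total variation. Conditioning on $G$, we get
\[
\|q_S-q_0\|_{\TV}\le2d^2\cdot2d\xi=\delta.
\]
Hence $\int_K\min(q_S,M/|K|)\ge\int\min(q_S,q_0)\ge1-\delta$.
\end{proof}

\section{Oracle case: a generator is known}\label{oracle}

The densities in Proposition~\ref{net} may be nearly singular to $U_K$, so they are of no use as estimates of $U_K$. A few draws from them can nevertheless be hidden in a large genuine sample. Given a density $q$ and $mb$ observations, we split the observations into $m$ blocks of length $b$. Into each block we insert an independent draw from $q$, at an independent and uniformly chosen position. This is a blockwise form of the shuffling procedure of \cite{AGSV} and \cite{AGHSV}.

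\begin{proposition}\label{hide}
Suppose that $\int_K\min(q,B/|K|)\ge1-\beta$ for some $B\ge1$ and $\beta\le1/2$. Then the law of the output is within
\[
m\beta+\sqrt{mB/b}
\]
of $U_K^{m(b+1)}$ in total variation.
\end{proposition}

\begin{remark}
The learning-based guarantee of \cite{AGHSV} involves the expected $\chi^2$-divergence of an estimate from the true law. If this is to be finite for every $K$, the estimate must be carried by the convex hull of the data. For the ball, the divergence is then at least $2^d/n-1$. It is thus essential that we allow a small mass $\beta$ outside $K$.
\end{remark}

\begin{proof}
Let $q'$ be the probability density proportional to $\min(q,B/|K|)\mathbf 1_K$. Both $q$ and $q'$ dominate this function, so $\|q-q'\|_{\TV}\le\beta$. Replacing $q$ by $q'$ therefore changes the law of the output by at most $m\beta$.

The function $f=|K|q'$ has mean one under $U_K$ and is bounded by $2B$. With $q'$ in place of $q$, an enlarged block has the density $(b+1)^{-1}\sum_{i=1}^{b+1}f(x_i)$ with respect to $U_K^{b+1}$. Its $\chi^2$-divergence from $U_K^{b+1}$ equals $\operatorname{Var}_{U_K}(f)/(b+1)\le2B/b$. The Kullback--Leibler divergence is bounded by the $\chi^2$-divergence and is additive over the blocks. Pinsker's inequality completes the proof.
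\end{proof}

\section{Unknown body: subexponential amplification}\label{unknown}

When $K$ is unknown, we first bring it into the position \eqref{position}. The following lemma is proved in the Appendix.

\begin{lemma}\label{round}
Let $X_0,\dots,X_d$ be independent with law $U_K$. Let $\Psi$ be the affine map that sends them to $0,e_1,\dots,e_d$, where $(e_i)$ is the standard basis. Then $\Psi(K)$ satisfies \eqref{position} with probability at least $1-2d^2/R$.
\end{lemma}

Next we have to recognise a generator that stays in $K$, although membership in $K$ cannot be tested. The key is the identity
\begin{equation}\label{identity}
\E\min(q(X),a)=\frac{I(q,a)}{|K|},\qquad I(q,a):=\int_K\min(q,a)\in[0,1],
\end{equation}
valid for $X\sim U_K$, every probability density $q$ and every $a>0$. Identities of this kind underlie reciprocal importance sampling \citep{GD}. The factor $1/|K|$ is unknown, but it is the same for all candidates. We know that some candidate has $I$ close to one, so every near-maximiser of \eqref{identity} has $I$ close to one as well.

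Let $\A$ be the set of integer powers of two in $[M(2R)^{-d},2Md^d]$. From observations $X_1,\dots,X_{n_1}$ we choose a maximiser $(\hat q,\hat a)\in\Q\times\A$ of the penalised mean
\[
s(q,a)=\frac1{n_1}\sum_{i=1}^{n_1}\min(q(X_i),a)-\frac{\delta a}M,
\]
with ties broken in a fixed order.

\begin{proposition}\label{select}
Let $K$ satisfy \eqref{position} and let $n_1\ge2M^2\delta^{-2}\log(2\,\#\Q\,\#\A/\delta)$. Then, with probability at least $1-\delta$,
\[
\int_K\min(\hat q,8M/|K|)\ge1-4\delta.
\]
\end{proposition}

\begin{proof}
By Hoeffding's inequality, the empirical mean in $s(q,a)$ deviates from \eqref{identity} by more than $\delta a/(2M)$ with probability at most $2\exp(-n_1\delta^2/(2M^2))$. With probability at least $1-\delta$ this happens for no pair $(q,a)$, and we work on this event.

Since $d^{-d}\le|K|\le(2R)^d$, there is $a^*\in\A$ with $M/|K|\le a^*\le2M/|K|$. Proposition~\ref{net} provides $q^*\in\Q$ with $I(q^*,a^*)\ge1-\delta$. Hence
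\[
\frac{I(\hat q,\hat a)}{|K|}-\frac{\delta\hat a}{2M}\ge s(\hat q,\hat a)\ge s(q^*,a^*)\ge\frac{1-\delta}{|K|}-\frac{3\delta a^*}{2M}\ge\frac{1-4\delta}{|K|}.
\]
This shows $I(\hat q,\hat a)\ge1-4\delta$. Because $I(\hat q,\hat a)\le1$, it also shows $\hat a\le8M/|K|$.
\end{proof}

Combining the three steps, we arrive at the upper bound.

\begin{theorem}\label{upper}
For all $d,m\ge1$ and $0<\eps\le1/10$ we have, with $L=\log(dm/\eps)$,
\[
\log n^*(d,m,\eps)\lesssim L+\sqrt{dL\log(2+d/L)}.
\]
The bound is attained by an amplifier that keeps all original observations.
\end{theorem}

\begin{proof}
Put $\delta=\eps/(12m)$ and $R=2d^2/\delta$. The degree $k$ in \eqref{param} is chosen at the end. Let $n_1$ be the least integer admissible in Proposition~\ref{select}, and set
\[
b=\lceil32mM/\eps^2\rceil,\qquad n=d+1+n_1+mb.
\]
The first $d+1$ observations determine $\Psi$. The next $n_1$, mapped by $\Psi$, determine $\hat q$. We return all these observations unchanged. To the last $mb$ observations we apply the procedure of Section~\ref{oracle}, taking for $q$ the image of $\hat q$ under $\Psi^{-1}$.

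The hypothesis of Proposition~\ref{hide} is invariant under affine bijections. By Lemma~\ref{round} and Proposition~\ref{select}, it holds with $B=8M$ and $\beta=4\delta$ outside an event of probability $2\delta$. This event depends only on the first $d+1+n_1$ observations. Conditioning on them, we bound the total error by
\[
2\delta+4m\delta+\sqrt{8mM/b}\le\eps.
\]

It remains to estimate $n$. From $\log(R/\xi)\lesssim L$ we obtain
\[
\log M\lesssim1+dL/k,\qquad\log\#\Q\lesssim dD(L+\log D),\qquad\#\A\lesssim dL.
\]
Consequently,
\[
\log n\lesssim L+dL/k+\log D.
\]
If $L\ge d$, we take $k=d$. Then $D\le4^d$ and $\log n\lesssim L$. If $L<d$, we put $\lambda=\log(2+d/L)$ and take $k=\lceil\sqrt{dL/\lambda}\rceil\le2\sqrt{dL/\lambda}$. Then $d/k\le\sqrt{d\lambda/L}\le2+d/L$, so that
\[
\log D\le k\log\big(e(1+d/k)\big)\lesssim k\lambda.
\]
Both $dL/k$ and $k\lambda$ are at most $2\sqrt{dL\lambda}$, which proves the claim.
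\end{proof}

\section{Lower bounds: a Poisson process of half-spaces}\label{lowersec}

The next result applies to all amplifiers, including those that modify the observations.

\begin{theorem}\label{lower}
There are universal constants $c,d_0>0$ such that for $d\ge d_0$, $m\ge1$ and $0<\eps\le1/10$ we have, with $L=\log(dm/\eps)$,
\[
\log n^*(d,m,\eps)\ge c\big(L+\sqrt{dL}\big).
\]
\end{theorem}

\begin{remark}
For fixed $\eps$, Theorems~\ref{upper} and~\ref{lower} give
\[
\exp\big(c\sqrt{d\log d}\big)\le n^*(d,1,\eps)\le\exp\big(C\sqrt d\,\log d\big)
\]
for all large $d$. From $n=\exp(d^\alpha)$ observations with $1/2<\alpha<1$, the largest number of points that can be added is $\exp(d^{2\alpha-1+o(1)})$. For $m\ge e^{d}$ the two sides of \eqref{main} agree up to a constant factor. In general they differ by a factor of order at most $\sqrt{\log d}$, which we have not been able to remove.
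\end{remark}

Intersections of random half-spaces were used as extremal convex sets by \cite{Nazarov}, and Poisson deletions from a ball appear in the lower bound of \cite{Eldan}. We reweight such a prior so that the posterior is exactly Poisson.

Let $\B$ be the Euclidean unit ball and write $w(K)=|K|/|\B|$. For $h,\theta>0$, let $\Xi$ be a Poisson process on $\R^d$ whose intensity measure $\Lambda$ has the density $\theta\gamma/\bar\Phi(h)$. Put
\[
A(x)=\{g:\langle g,x\rangle>h\},\qquad K=\{x\in\B:\Xi\cap A(x)=\emptyset\}.
\]
Almost surely, $K$ is a convex body. For $n\ge2$, the prior $\pi$ is the law of $\Xi$ reweighted by a factor proportional to $w(K)^n$. Given $\Xi$, the observations $X=(X_1,\dots,X_n)$ have the law $U_K^n$.

\begin{lemma}\label{prior}
\begin{enumerate}
\item[(i)] Given $X$, the process $\Xi$ is Poisson, with intensity $\Lambda$ restricted to the complement of $A(X_1)\cup\dots\cup A(X_n)$.
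\item[(ii)] We have $\E_\pi w(K)^{-j}\le e^{j\theta}$ for $j=1,2$.
\item[(iii)] If $0<r\le\|y\|\le1$, then $\theta r\exp(-(r^{-2}-1)h^2/2)\le\Lambda(A(y))\le\theta$.
\item[(iv)] If $x,y\in\B$ and $\langle x,y\rangle\le3/4$, then $\Lambda(A(x)\cap A(y))\le\theta e^{-h^2/14}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The weight $w(K)^n$ cancels the normalisation of the likelihood. With respect to the product of the Poisson law and $U_\B^n$, the density of $(\Xi,X)$ is thus proportional to the indicator of $\Xi\cap\bigcup_iA(X_i)=\emptyset$. Since a Poisson process is independent on disjoint sets, (i) follows.

We have $\Lambda(A(y))=\theta\bar\Phi(h/\|y\|)/\bar\Phi(h)\le\theta$ on $\B$. Under the Poisson law, Fubini's theorem therefore gives $\E w\ge e^{-\theta}$. By Jensen's inequality,
\[
\E_\pi w^{-j}=\frac{\E w^{n-j}}{\E w^n}\le(\E w^n)^{-j/n}\le(\E w)^{-j},
\]
which proves (ii).

The function $\psi(u)=\bar\Phi(u)e^{u^2/2}=(2\pi)^{-1/2}\int_0^\infty e^{-us-s^2/2}\,ds$ is decreasing. The substitution $s\mapsto s/u$ shows that $u\psi(u)$ is increasing on $(0,\infty)$, and this yields (iii). In (iv) we have $\|x+y\|^2\le7/2$, and $A(x)\cap A(y)$ is contained in $\{g:\langle g,x+y\rangle>2h\}$. Its $\Lambda$-measure is at most $\theta\bar\Phi(h\sqrt{8/7})/\bar\Phi(h)$, which is at most $\theta e^{-h^2/14}$ because $\psi$ decreases.
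\end{proof}

We shall also use the cap estimate
\begin{equation}\label{cap}
U_\B\{y:\langle x,y\rangle>u\}\le(1-u^2)^{d/2},\qquad x\in\B,\quad0<u<1.
\end{equation}
It holds because the cap is contained in a ball of radius $\sqrt{1-u^2}$.

\begin{proof}[Proof of Theorem~\ref{lower}]
Assume first that $L\le10^{-4}d$. Put $\kappa=\sqrt{dL}$ and
\[
h^2=\kappa,\qquad\theta=d^{1/4},\qquad r=e^{-\kappa/(16d)},\qquad n=\lfloor e^{\kappa/100}\rfloor,\qquad N=n+m.
\]
For large $d$ we have
\begin{equation}\label{sizes}
\kappa\le d/100,\qquad\theta\le\kappa/100,\qquad m/\eps\le e^L\le e^{\kappa/100},\qquad N\le2e^{\kappa/100}.
\end{equation}
As a test we use the event
\[
E_K=\big\{y\in K^N:\ \|y_i\|\ge r\text{ for all }i,\ \langle y_i,y_j\rangle\le1/8\text{ for all }i\ne j\big\}.
\]
A genuine sample rarely fails this test. Indeed, $U_K\le w(K)^{-1}U_\B$, so \eqref{cap}, Lemma~\ref{prior}(ii) and \eqref{sizes} give
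\begin{equation}\label{genuine}
\E_\pi U_K^N(E_K^c)\le Ne^{\theta}e^{-\kappa/16}+N^2e^{2\theta}e^{-d/128}\le6e^{-\kappa/25}\le\eps.
\end{equation}

Now let $Y=(Y_1,\dots,Y_N)$ be the output of any amplifier. Given $X$, it is independent of $\Xi$, so Lemma~\ref{prior}(i) also describes the law of $\Xi$ given $(X,Y)$. If $Y\notin E_\B$, the test is failed for every $K$. Suppose then that $Y\in E_\B$.

For $j\ne l$ we have $\|Y_j+Y_l\|\le3/2$. Hence each $X_i$ satisfies $\langle X_i,Y_j\rangle>3/4$ for at most one $j$. There is therefore a set $\mathcal J$ of $m$ indices such that $\langle X_i,Y_j\rangle\le3/4$ for all $i\le n$ and $j\in\mathcal J$. Since $r^{-2}-1\le3\kappa/(16d)$, Lemma~\ref{prior}(iii) yields
\[
\Lambda(A(Y_j))\ge\theta e^{-\kappa^2/(8d)}=d^{1/8}(\eps/m)^{1/8}\ge8\eps/m
\]
for large $d$. Bonferroni's inequality, Lemma~\ref{prior}(iv) and \eqref{sizes} now give
\[
\Lambda\Big(\bigcup_{j\in\mathcal J}A(Y_j)\setminus\bigcup_{i\le n}A(X_i)\Big)\ge8\eps-mN\theta e^{-\kappa/14}\ge8\eps-2e^{-\kappa/25}\ge4\eps.
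\]
If $\Xi$ has a point in this set, then some $Y_j$ lies outside $K$. Thus $\P(Y\in E_K)\le e^{-4\eps}\le1-3\eps$. Together with \eqref{genuine}, this shows that the error of the amplifier, averaged over $\pi$, is at least $2\eps$. We conclude that $n^*>e^{\kappa/100}$, which suffices because $L\le\kappa$.

Finally, let $L>10^{-4}d$, and suppose that $\Delta(n,m)\le\eps$. Take $K=[0,1]^d$ and $K'=[0,2^{-1/n}]\times[0,1]^{d-1}$, so that $\|U_K^j-U_{K'}^j\|_{\TV}=1-2^{-j/n}$. Markov kernels do not increase total variation, whence
\[
1-2^{-(n+m)/n}\le1/2+2\eps.
\]
For $\eps\le1/10$ this forces $m/n\le8\eps$. Hence $\log n\ge L-\log(8d)\ge L/2$ for large $d$, which suffices because $\sqrt{dL}\le100L$.
\end{proof}

For comparison we record the cost of learning. The bound of \cite{GR} is of the form $\exp(c\sqrt d)$, and exponential bounds for log-concave density estimation are due to \cite{KDR}. The version for our class is derived from Lemma~\ref{prior} in the Appendix.

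\begin{proposition}\label{learning}
For all large $d$ and $n\le e^{d/20}$, every estimator $\hat P$ based on $n$ observations satisfies $\sup_K\E\|\hat P-U_K\|_{\TV}\ge1/20$.
\end{proposition}

The cost of learning thus exceeds every fixed power of the cost of adding one point. The lower bounds apply a fortiori to the class of all log-concave densities. Our upper bound does not extend to that class, since \eqref{identity} uses that the density is constant on its support.

\section{Fixed dimension and the hull amplifier}\label{fixed}

In fixed dimension the convex hull is no longer negligible. In the Poisson model, \cite{BR} show that the hull is a sufficient statistic for $K$ and that the process stays Poisson in its interior. The fixed-size analogue of these facts leads to a simple procedure, an instance of amplification via sufficiency \citep{AGHSV}.

For even $m$, the \emph{hull amplifier} keeps the $v$ vertices of the convex hull, draws $n+m-v$ independent uniform points from the hull, and returns all points in random order. For odd $m$, it produces one point too many and discards the last.

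\begin{theorem}\label{fixedthm}
Fix $d\ge2$ and let $n\to\infty$. If $m=o(n^{(d+3)/(2d+2)})$, the error of the hull amplifier tends to zero, uniformly in $K$. If $m/n^{(d+3)/(2d+2)}\to\infty$, then $\Delta(n,m)\to1$.
\end{theorem}

\begin{proof}
For the upper bound we may assume $m=2j\le n$. Let $\V_n$ be the vertex set of the hull of $n$ observations. On the finite sets in convex position, take the reference measure which equals $U_K^v/v!$ on sets of size $v$. With respect to this measure, $\V_n$ has the density
\[
(n)_v\,u^{n-v},\qquad(n)_v=n(n-1)\cdots(n-v+1),
\]
where $u$ is the $U_K$-measure of the hull. Given $\V_n$, the other observations are independent and uniform in the hull, and the order of all points is uniformly random. A genuine sample of size $n+m$ thus arises from $\V_{n+m}$ by the same kernel that the amplifier applies to $\V_n$. The error is therefore at most the total variation distance between the laws of $\V_n$ and $\V_{n+m}$.

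The Hellinger affinity of these two laws equals
\[
\E\Big[\frac{\sqrt{(n)_v(n+2j)_v}}{(n+j)_v}\Big],\qquad v=\#\V_{n+j}.
\]
For $v\le n/2$, the fraction is
\[
\prod_{i=0}^{v-1}\Big(1-\frac{j^2}{(n+j-i)^2}\Big)^{1/2}\ge1-\frac{vm^2}{n^2}.
\]
For $v>n/2$, it is trivially at least $1-2v/n$. The squared total variation distance is at most twice the deficit of the affinity, and hence at most
\[
2\Big(\frac{m^2}{n^2}+\frac2n\Big)\E\#\V_{n+j}.
\]
It is known that $\sup_K\E\#\V_N\le C_dN^{(d-1)/(d+1)}$. This follows from the identity of \cite{Efron} and the bound $C_dN^{-2/(d+1)}$ on the expected relative missing volume \citep{Groemer,BL}. The first claim follows.

For the lower bound we may assume $m\le n$, by monotonicity. A cap of $\B$ with $U_\B$-measure $1/n$ has an angular radius of order $n^{-1/(d+1)}$. We can therefore choose $J$ disjoint such caps, with $J$ of order $n^{(d-1)/(d+1)}$. For $\omega\in\{0,1\}^J$, let $K_\omega$ be the convex body obtained by cutting off the caps with $\omega_i=0$. We give $\omega$ the prior proportional to $|K_\omega|^n$. As in Lemma~\ref{prior}(i), the $\omega_i$ belonging to caps missed by $X$ are conditionally independent fair coins. Moreover, $|K_\omega|$ increases with $|\omega|=\sum_i\omega_i$. So $|\omega|$ is stochastically larger than under the uniform prior, and $\P(|\omega|\ge J/4)\to1$.

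Let $O(y)$ be the number of caps hit by a sample $y$. For large $n$, each remaining cap has $U_{K_\omega}$-measure $p\in[1/n,2/n]$. For a genuine sample of size $N\le2n$, the mean of $O$ is $\mu_N=|\omega|(1-(1-p)^N)$, and the Efron--Stein inequality bounds its variance by $4J$. If $|\omega|\ge J/4$, then
\[
\mu_{n+m}-\mu_n=|\omega|(1-p)^n\big(1-(1-p)^m\big)\ge3z,\qquad z:=c_1Jm/n,
\]
with a universal constant $c_1>0$. The assumption on $m$ means that $z/\sqrt J\to\infty$.

Consider the test which accepts $y$ if $y\in K_\omega^{n+m}$ and $O(y)\ge\mu_{n+m}-z$. By Chebyshev's inequality, it accepts a genuine sample with probability tending to one. Likewise, $O(X)\le\mu_n+z$ with probability tending to one. Suppose that this inequality holds, that $|\omega|\ge J/4$, and that the output $Y$ of an amplifier is accepted. Then $Y$ hits at least $z$ caps missed by $X$, and all of them have $\omega_i=1$. Given $(X,Y)$, this last event has probability at most $2^{-z}$, which tends to zero. Hence $\Delta(n,m)\to1$.
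\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma~\ref{round}]
The points are almost surely affinely independent. The body $\Psi(K)$ contains the simplex with vertices $0,e_1,\dots,e_d$, and hence the cube $[0,1/d]^d$.

Fix $1\le i\le d$ and condition on the points $X_j$, $j\ne i$. Let $\ell$ be the signed distance to the hyperplane through them, and let $W$ be the width of $K$ in the normal direction. The $i$-th coordinate of $\Psi$ is $\ell/\ell(X_i)$, and $|\ell|\le W$ on $K$. If a section of $K$ parallel to the hyperplane has area $a$, then $K$ contains two cones over it of total volume $aW/d$. So the conditional density of $\ell(X_i)$ is at most $d/W$, and
\[
\P\big(|\ell(X_i)|<W/R\big)\le2d/R.
\]
A union bound over $i$ completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{learning}]
We may assume $n\ge2$, and we use the prior of Section~\ref{lowersec} with $\theta=1$ and $h^2=d$. Given $X$, let $K$ and $K'$ be independent draws from the posterior. Consider the points $y\in\B$ with $\|y\|\ge e^{-1/d}$ and $\langle X_i,y\rangle\le3/4$ for all $i$. By \eqref{cap}, their $U_\B$-measure is at least $1-e^{-1}-n(7/16)^{d/2}$, which exceeds $0.6$ for large $d$. For such $y$, parts (iii) and (iv) of Lemma~\ref{prior} show that
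\[
\zeta=\Lambda\Big(A(y)\setminus\bigcup_{i\le n}A(X_i)\Big)\in[0.3,1]
\]
when $d$ is large. By part (i),
\[
\P(y\in K\setminus K'\,|\,X)=e^{-\zeta}(1-e^{-\zeta})\ge0.19.
\]
Since $\|U_K-U_{K'}\|_{\TV}\ge|K\setminus K'|/|\B|$, Fubini's theorem gives
\[
\E\|U_K-U_{K'}\|_{\TV}\ge0.6\cdot0.19>1/10.
\]
The pairs $(\hat P,K)$ and $(\hat P,K')$ have the same law. By the triangle inequality, the Bayes risk of $\hat P$ is at least $1/20$.
\end{proof}

\end{document}
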